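\documentclass[preprint,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bal}{\bm{\alpha}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bA}{\bm{A}}

\begin{document}

\title{Exact regularization corrections to the partial-wave renormalization of the one-loop self energy in static external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The difference between the partial-wave renormalization (PWR) and the covariant renormalization of the one-loop electron self energy is derived in closed form. The result holds to all orders in static electric and magnetic fields, without any symmetry, for diagonal and non-diagonal matrix elements. The self energy truncated at photon multipole order $L$ is shown to equal the renormalized self energy plus an explicit local operator, with an error $O(\ln L/L)$. This gives a gauge-covariant partial-wave scheme that needs no plane-wave counterterm and applies also to point nuclei. For smooth wave functions the conventional counterterm is evaluated as well. The conventional PWR is then found to be exact for level shifts in electrostatic fields. In a magnetic field it adds $\alpha/4\pi$ times the interaction with the tangential part of the vector potential. For the $g$-factor of a light ion this is one half of the Schwinger term, which contradicts an earlier claim that no such correction exists. A prescription is given that removes the spurious terms from non-diagonal matrix elements, including those of the loop-after-loop correction.
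\end{abstract}
\maketitle

\section{Introduction}

In the partial-wave renormalization (PWR) \cite{pls93,qag93} the photon propagator is expanded in multipoles, and the free-electron mass term is subtracted from the bound-electron self energy (SE) for each multipole separately. Every term is finite, so the divergences need no analytic treatment. For this reason the method has recently been proposed for correlated two-electron calculations \cite{mama}. Its regulator, however, is the highest multipole order retained. This regulator is not covariant, and it may leave finite terms behind.

Persson, Salomonson and Sunnergren \cite{pss98} compared the PWR with the Pauli-Villars regularization to first order in a scalar perturbation $\delta V$. (We quote this work following Refs.~\cite{Yer,goi}.) They found that the wave-function correction of a state $|a\rangle$ must be supplemented by
\begin{equation}
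{\cal E}^a=-\frac{\alpha}{2\pi}\,\langle a|(\delta V-\delta E)\ln r|a\rangle ,
\qquad \delta E=\langle a|\delta V|a\rangle ,
\label{pss}
\end{equation}
and that this term cancels against the remaining diagrams. They conjectured that there is no such cancellation for a magnetic perturbation; see also Ref.~\cite{yas97}. Yerokhin \cite{Yer} confirmed numerically both the scalar terms and their cancellation, and noted that the loop-after-loop correction might be affected. Goidenko {\em et al.} \cite{goi} reached the opposite conclusion. They argued that the term (\ref{pss}) is an artifact, and reported numerical evidence that magnetic fields produce no correction either. Current calculations \cite{ys99,fss25,nsk26} avoid the question by using the covariant potential expansion \cite{sny91}. To our knowledge, no formula for the difference between the two schemes in a general field has been given.

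In this paper we derive such a formula, without an expansion in the external field. We first determine the truncated SE at large multipole order, including all finite terms, and then evaluate the PWR counterterm in the same way. The equivalence asserted in Ref.~\cite{goi} turns out to hold for level shifts in electrostatic fields of general shape, although the argument given there is not valid. It fails in magnetic fields, as conjectured in Ref.~\cite{pss98}, and we obtain the missing term. Finally, we apply the result to non-diagonal matrix elements, to the $g$-factor and to the hyperfine splitting.

Two ideas are taken from earlier work. Isolating the divergences by commuting the wave functions through the electron propagator goes back to Mohr \cite{mohr74} and to Indelicato and Mohr \cite{im92}. Subtracting explicit local terms from an angular mode sum is familiar from field theory in curved space \cite{ch84,bo00}.

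\section{Difference between the covariant and the partial-wave renormalization}

We put $\hbar=c=1$, absorb the electron charge in the static potentials $V$ and $\bA$, and write
\begin{equation}
H=\bal\cdot\bpi+\beta m+V(\bx),\qquad \bpi=\bm p+\bA(\bx).
\end{equation}
The origin is the center of the multipole expansion. With $r=|\bx|$ and $\bm n=\bx/r$ we set $\alpha_r=\bal\cdot\bm n$, $\bal_\perp=\bal-\bm n\alpha_r$ and $\bA_\perp=\bA-\bm n(\bm n\cdot\bA)$. We make the following assumptions.
\begin{enumerate}
\item[(a)] $H$ is self-adjoint. Its domain contains every spinor $u$ for which $u$, $\nabla u$, $Vu$ and $\bA u$ are square integrable.
\item[(b)] A real number $\lambda$ outside the spectrum separates the electron states (projector $P_+$) from the positron states (projector $P_-$). The energy $E>\lambda$ is such that the spectrum between $\lambda$ and some point above $E$ consists of finitely many bound states.
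\item[(c)] The external spinors $\phi$ and $\psi$ are such that $(1+r)^2(|\psi|+|\nabla\psi|+|V\psi|+|\bA\psi|)$ is square integrable, and likewise for $\phi$.
\end{enumerate}
These conditions allow several centers, a uniform magnetic field, and the bound states of point nuclei with $Z\alpha<\sqrt3/2$. The spinors $\phi$ and $\psi$ need not be eigenstates.

In the Feynman gauge the unrenormalized SE with photon multipoles $\ell\le L$ is
\begin{align}
\langle\phi|\Sigma_L(E)|\psi\rangle&=\frac{\alpha}{\pi}\int_0^\infty k\,dk\,
\Big[\langle\phi|\alpha_\mu e^{i\bk'\cdot\bx}R(k)\,e^{-i\bk\cdot\bx}\alpha^\mu|\psi\rangle\Big]_L ,
\label{SL}\\
R(k)&=\frac{P_+}{H-E+k-i0}+\frac{P_-}{H-E-k}.
\end{align}
Here $\alpha_\mu X\alpha^\mu=X-\alpha_iX\alpha_i$, $|\bk'|=|\bk|=k$, and
\begin{equation}
[f]_L=\int\frac{d\Omega'}{4\pi}\int\frac{d\Omega}{4\pi}\sum_{\ell=0}^L(2\ell+1)P_\ell(\hat{\bk}'\cdot\hat{\bk})\,f(\bk',\bk).
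\end{equation}
This is the usual multipole expansion, because
\begin{equation}
\big[e^{i\bk'\cdot\bx_1-i\bk\cdot\bx_2}\big]_L=\sum_{\ell=0}^L(2\ell+1)\,j_\ell(kr_1)\,j_\ell(kr_2)\,P_\ell(\bm n_1\cdot\bm n_2).
\label{add}
\end{equation}
We write $[f]_\infty$ for the angular average of $f(\bk,\bk)$.

The Pauli-Villars operator $\Sigma_\Lambda$ follows from Eq.~(\ref{SL}) by taking $[\ ]_\infty$ and replacing $R(k)$ by $R(k)-(k/k_\Lambda)R(k_\Lambda)$, where $k_\Lambda=\sqrt{k^2+\Lambda^2}$. The covariantly renormalized SE is
\begin{align}
\Sigma_R(E)&=\lim_{\Lambda\to\infty}\big\{\Sigma_\Lambda(E)-\beta\,\delta m-z\,(H-E)\big\},\label{SR}\\
\delta m&=\frac{3\alpha}{2\pi}m\Big(\ln\frac{\Lambda}{m}+\frac14\Big),\qquad
z=\frac{\alpha}{2\pi}\Big(\ln\frac{\Lambda}{m}-\frac14\Big).\nonumber
\end{align}
Here $\delta m$ is the standard mass shift \cite{fey49}, so that $\Sigma_R$ vanishes on a free electron on the mass shell. The finite part of $z$ is a convention. It drops out whenever $\phi$ or $\psi$ is an eigenstate with energy $E$.

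Our first result is the {\em local subtraction formula}. Under the assumptions (a)--(c),
\begin{equation}
\langle\phi|\Sigma_R(E)|\psi\rangle=\langle\phi|\Sigma_L(E)-C_L(E)|\psi\rangle+O\Big(\frac{\ln L}{L}\Big),
\label{res1}
\end{equation}
where
\begin{align}
C_L(E)&=\frac{\alpha}{2\pi}\Big[\beta m\Big(3\xi+\frac52\Big)+\frac12\{H-E,\xi\}+\frac12\,T\Big],\label{CL}\\
\xi&=\ln\frac{L+1}{mr},\qquad
T=\frac12(\bal_\perp\cdot\bpi+\bpi\cdot\bal_\perp)=T_0+\bal\cdot\bA_\perp .\nonumber
\end{align}
The field-free part of $T$ is $T_0=i\alpha_r(\bm\sigma\cdot\bm l+1)/r$, with $\bm l=\bx\times\bm p$. In matrix elements, a factor $H-E$ or $\bpi$ standing on the left acts on $\phi$.

The conventional PWR subtracts a different counterterm \cite{pls93,qag93}. The external states are expanded in free Dirac waves, and Eq.~(\ref{SL}) is evaluated for the free Hamiltonian $H_0$, with $E$ equal to the energy of the free wave. The truncation breaks translation invariance, so the incoming and the outgoing wave can have different energies. We denote the counterterm by $M_L^{(0)}$ if the energy is taken from the ket, and by $M_L^{(1)}=M_L^{(0)\dagger}$ if it is taken from the bra. More generally, $M_L^{(\eta)}=(1-\eta)M_L^{(0)}+\eta M_L^{(1)}$.

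Our second result is the {\em regularization correction}. If in addition $\phi$ and $\psi$ are Schwartz functions, as are the bound states of smooth extended nuclei, then
\begin{align}
\langle\phi|\Sigma_L(E)-M_L^{(\eta)}|\psi\rangle={}&\langle\phi|\Sigma_R(E)|\psi\rangle
+\frac{\alpha}{4\pi}\langle\phi|\bal\cdot\bA_\perp|\psi\rangle\nonumber\\
&+\frac{\alpha}{2\pi}\langle\phi|\eta\,(H-E)\,\xi+(1-\eta)\,\xi\,(H-E)|\psi\rangle+O\Big(\frac{\ln L}{L}\Big).
\label{res2}
\end{align}
In particular, the level shift of a bound state obeys, for every $\eta$,
\begin{equation}
\Delta E_a^{\rm PWR}=\Delta E_a^{\rm cov}+\frac{\alpha}{4\pi}\,\langle a|\bal\cdot\bA_\perp|a\rangle .
\label{res3}
\end{equation}
For $\bA=0$ the two schemes therefore give the same level shift. Equation (\ref{res1}) is proven in part A and Eq.~(\ref{res2}) in part B.

\subsection{Proof of the local subtraction formula}

Let $u(\hat{\bk})$ be a function on the unit sphere with values in a Hilbert space. Let $\|u\|$ be its root mean square norm, and let $Q_L$ project on the spherical harmonics with $\ell>L$. The spectrum of the angular Laplacian gives
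\begin{equation}
\|Q_Lu\|\le\frac{\|\nabla_\Omega u\|}{\sqrt{(L+1)(L+2)}} .
\label{ang}
\end{equation}
For a bounded operator $O$ that does not depend on the directions, the Schwarz inequality gives
\begin{equation}
\Big|\big[\langle u'|O|u\rangle\big]_\infty-\big[\langle u'|O|u\rangle\big]_L\Big|\le\|O\|\,\|Q_Lu'\|\,\|Q_Lu\| ,
\label{cs}
\end{equation}
where $u'$ is evaluated at $\hat{\bk}'$ and $u$ at $\hat{\bk}$. We divide the $k$ integral at a point $k_0\ge\max(m,2|E-\lambda|)$. Constants $C$ are independent of $L$, $\Lambda$ and the integration variables.

{\em Low momenta.} By (b), $R(k)$ is a uniformly bounded operator plus finitely many pole terms $|n\rangle\langle n|/(k-k_n-i0)$, with $0\le k_n=E-E_n<k_0$. Take $u=e^{-i\bk\cdot\bx}\alpha^\mu\psi$, and define $u'$ in the same way from $\phi$. By (c), the angular gradients of $u$, $u'$ and of their $k$-derivatives are bounded for $k\le k_0$.

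Equations (\ref{ang}) and (\ref{cs}) now show that the truncation error of the bounded part is $O(L^{-2})$. They give the same bound for the numerator of each pole term and for its $k$-derivative, and hence for its integral. A pole at $k_n=0$ is canceled by the factor $k$ in Eq.~(\ref{SL}). The heavy photon in $\Sigma_\Lambda$ contributes $O(\Lambda^{-2})$ to this region.

{\em High momenta.} For $k\ge k_0$ the residue theorem gives
\begin{equation}
\frac{R(k)}{2k}=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,D\,G,\qquad
D=\frac{1}{k^2-w^2},\qquad G=\frac{1}{H-E+w},
\end{equation}
with $w=E-\lambda+i\omega$. For $\Sigma_\Lambda$, $D$ is replaced by $D_\Lambda=D-(k_\Lambda^2-w^2)^{-1}$. We introduce the matrices $g=(w-\bal\cdot\bk)^{-1}$ and $g'=(w-\bal\cdot\bk')^{-1}$. With $K^2=k^2+\omega^2$, our choice of $k_0$ implies
\begin{equation}
|D|\le\frac{4}{K^2},\quad |D_\Lambda|\le\frac{8}{K^2},\quad
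\|g\|,\|g'\|\le\frac2K,\quad \|G\|\le\frac{C}{1+|\omega|}.
\label{bounds}
\end{equation}
Let $\phi_b$ and $\psi_c$ be the spinor components. The high-momentum part of Eq.~(\ref{SL}) is
\begin{equation}
\frac{2\alpha}{\pi}\int_{k_0}^\infty k^2dk\int\frac{d\omega}{2\pi}\,D\sum_{b,c}\big(\alpha_\mu[X^{bc}]_L\,\alpha^\mu\big)_{bc},
\qquad X^{bc}=\int d^3x\,\phi_b^*e^{i\bk'\cdot\bx}\,G\,\psi_ce^{-i\bk\cdot\bx},
\label{high}
\end{equation}
where each $X^{bc}$ is a $4\times4$ matrix.

Define the matrix-valued functions
\begin{equation}
\tilde\psi_c=\bal\cdot(\bpi\psi_c)+(\beta m+V-E)\psi_c ,
\end{equation}
and $\tilde\phi_b$ in the same way. They are square integrable by (c). The product rule gives $G^{-1}\psi_ce^{-i\bk\cdot\bx}=(\psi_cg^{-1}+\tilde\psi_c)e^{-i\bk\cdot\bx}$. By (a), this relation and the corresponding one for $\phi_b$ can be rewritten as
\begin{align}
G\,\psi_ce^{-i\bk\cdot\bx}&=\psi_ce^{-i\bk\cdot\bx}g-G\,\tilde\psi_ce^{-i\bk\cdot\bx}g,\nonumber\\
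\phi_b^*e^{i\bk'\cdot\bx}G&=g'\phi_b^*e^{i\bk'\cdot\bx}-g'\tilde\phi_b^\dagger e^{i\bk'\cdot\bx}G .
\end{align}
We apply these two identities to $X^{bc}$ in both orders and average the results. This gives the exact decomposition $X^{bc}=X_1+X_2+X_3$, with
\begin{align}
X_1&=\frac{g'+g}{2}\int d^3x\,e^{i(\bk'-\bk)\cdot\bx}\phi_b^*\psi_c,\nonumber\\
X_2&=-g'\int d^3x\,e^{i(\bk'-\bk)\cdot\bx}F^{bc}(\bx)\;g,\label{dec}\\
X_3&=g'\int d^3x\,\tilde\phi_b^\dagger e^{i\bk'\cdot\bx}\,G\,\tilde\psi_ce^{-i\bk\cdot\bx}\;g,\nonumber
\end{align}
and
\begin{equation}
F^{bc}=\frac12(\phi_b^*\tilde\psi_c+\tilde\phi_b^\dagger\psi_c)
=\frac12\bal\cdot\big(\phi_b^*\,\bpi\psi_c+(\bpi\phi_b)^*\psi_c\big)+(\beta m+V-E)\phi_b^*\psi_c .
\label{F}
\end{equation}
The terms $X_1$ and $X_2$ are rational functions of $w$. The poles of these terms and of $D$ or $D_\Lambda$ lie at $w=\pm k,\pm k_\Lambda$, so for them the contour can be moved to $w=i\omega$.

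The term $X_1$ would diverge linearly by power counting, but it does not contribute. Indeed, $g'+g=-(2w+\bal\cdot(\bk'+\bk))/K^2$ on the new contour. The first part is odd in $\omega$. The second is odd under $(\bk',\bk)\to(-\bk,-\bk')$, which leaves both the exponential and the Legendre kernel unchanged. Thus $X_1$ gives zero at every $k$, in $\Sigma_L$ and in $\Sigma_\Lambda$.

The term $X_3$ contains the bound propagator. Its entries have the form $\langle u'|G|u\rangle$, where $u$ is a column of $\tilde\psi_ce^{-i\bk\cdot\bx}g$ and $u'$ is a column of $\tilde\phi_be^{-i\bk'\cdot\bx}g'^\dagger$. By (c) and Eq.~(\ref{bounds}), $\|u\|\le C/K$ and $\|\nabla_\Omega u\|\le Ck/K$. Hence $\|Q_Lu\|\le(C/K)\min(1,k/L)$, and the same holds for $u'$. The truncation error is at most
\begin{equation}
C\int_{k_0}^\infty k^2dk\int\frac{d\omega\,\min(1,k^2/L^2)}{K^4(1+|\omega|)}
\le C\int_{k_0}^\infty\frac{dk}{k^2}\ln(2+k)\min\Big(1,\frac{k^2}{L^2}\Big)=O\Big(\frac{\ln L}{L}\Big).
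\end{equation}
The integral also converges without the last factor. By dominated convergence, the $X_3$ part of $\Sigma_\Lambda$ therefore tends to the same limit as that of $\Sigma_L$.

Let $N$ be the sum of this limit and the untruncated low-momentum part. Let $S_L$ and $S_\Lambda$ be the contributions of $X_2$. We have shown that
\begin{equation}
\langle\phi|\Sigma_L|\psi\rangle=N+S_L+O(\ln L/L),\qquad
\langle\phi|\Sigma_\Lambda|\psi\rangle=N+S_\Lambda+o(1).
\label{N}
\end{equation}

{\em The explicit term.} In $X_2$ the terms linear in $\omega$ integrate to zero. The others give
\begin{equation}
\int\frac{d\omega}{2\pi}\,D\,g'Fg=\int\frac{d\omega}{2\pi}\,\frac{(\bal\cdot\bk')F(\bal\cdot\bk)-\omega^2F}{K^6}
=\frac{3(\bal\cdot\bk')F(\bal\cdot\bk)}{16k^5}-\frac{F}{16k^3}.
\end{equation}
We differentiate Eq.~(\ref{add}) at $\bx_1=\bx_2$ and use $P_\ell'(1)=\ell(\ell+1)/2$. This yields
\begin{equation}
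\big[e^{i(\bk'-\bk)\cdot\bx}\big]_L=s,\qquad
\big[k_i'k_je^{i(\bk'-\bk)\cdot\bx}\big]_L=k^2\big\{s_\parallel n_in_j+s_\perp(\delta_{ij}-n_in_j)\big\},
\end{equation}
where, with $t=kr$,
\begin{equation}
s=\sum_{\ell=0}^L(2\ell+1)j_\ell^2(t),\quad
s_\parallel=\sum_{\ell=0}^L(2\ell+1)j_\ell'^{\,2}(t),\quad
s_\perp=\sum_{\ell=0}^L(2\ell+1)\frac{\ell(\ell+1)}{2t^2}j_\ell^2(t).
\label{sums}
\end{equation}
It is shown in Appendix A that, with ${\cal L}=\ln[(L+1)/(2k_0r)]$,
\begin{equation}
\int_{k_0}^\infty\frac{dk}{k}\,s={\cal L}+1,\qquad
3\int_{k_0}^\infty\frac{dk}{k}\,s_\parallel={\cal L}+\frac43,\qquad
3\int_{k_0}^\infty\frac{dk}{k}\,s_\perp={\cal L}+\frac56,
\label{lemma}
\end{equation}
up to errors bounded by $C(1+k_0^2r^2)/L^2$. Both $r^2F^{bc}$ and $F^{bc}\ln r$ are integrable, by (c) and Hardy's inequality. Therefore, up to $O(L^{-2})$,
\begin{equation}
S_L=-\frac{\alpha}{8\pi}\int d^3x\sum_{b,c}\Big(\alpha_\mu\Big\{\Big({\cal L}+\frac56\Big)\alpha_iF^{bc}\alpha_i+\frac12\alpha_rF^{bc}\alpha_r-({\cal L}+1)F^{bc}\Big\}\alpha^\mu\Big)_{bc}.
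\label{SLex}
\end{equation}
The covariant counterpart is evaluated in Appendix B. With ${\cal L}_\Lambda=\ln[\Lambda/(2k_0)]$ it is, up to $o(1)$,
\begin{equation}
S_\Lambda=-\frac{\alpha}{8\pi}\int d^3x\sum_{b,c}\Big(\alpha_\mu\Big\{\Big({\cal L}_\Lambda+\frac7{12}\Big)\alpha_iF^{bc}\alpha_i-\Big({\cal L}_\Lambda+\frac14\Big)F^{bc}\Big\}\alpha^\mu\Big)_{bc}.
\label{SPV}
\end{equation}

The auxiliary momentum $k_0$ cancels in the difference. With $y=\ln[(L+1)/(\Lambda r)]$ we obtain
\begin{align}
S_L-S_\Lambda&=\frac{\alpha}{2\pi}\int d^3x\sum_{b,c}\big(\Phi[F^{bc}]\big)_{bc},\nonumber\\
\Phi[F]&=-\frac14\alpha_\mu\Big\{\Big(y+\frac14\Big)\alpha_iF\alpha_i+\frac12\alpha_rF\alpha_r-\Big(y+\frac34\Big)F\Big\}\alpha^\mu .
\end{align}
For $F=1,\alpha_r,\bal_\perp,\beta$, the product $\alpha_iF\alpha_i$ equals $F$ times $3,-1,-1,-3$, respectively. The corresponding factors for $\alpha_rF\alpha_r$ are $1,1,-1,-1$, and those for $\alpha_\mu F\alpha^\mu$ are $-2,2,2,4$. Hence
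\begin{equation}
\Phi[1]=y+\tfrac14,\quad \Phi[\alpha_r]=(y+\tfrac14)\alpha_r,\quad
\Phi[\bal_\perp]=(y+\tfrac34)\bal_\perp,\quad \Phi[\beta]=(4y+2)\beta .
\label{Phi}
\end{equation}
Inserting Eq.~(\ref{F}) gives
\begin{equation}
S_L-S_\Lambda=\frac{\alpha}{2\pi}\langle\phi|\tfrac12\{H-E,y+\tfrac14\}+\beta m(3y+\tfrac74)+\tfrac12T|\psi\rangle
=\langle\phi|C_L-\beta\,\delta m-z(H-E)|\psi\rangle .
\end{equation}
Together with Eq.~(\ref{N}), this proves that the limit (\ref{SR}) exists and that Eq.~(\ref{res1}) holds.

The finite constants can be checked by a different calculation, which is not needed for the proof. Far from the origin the truncation acts as a cutoff $k_\perp<k_c=(L+1)/r$ on the photon momentum perpendicular to $\bm n$. With this cutoff, the Feynman-parameter integral for the mass shift of a free electron is
\begin{equation}
\frac{\alpha m}{2\pi}\int_0^1dx\,(2-x)\ln\frac{k_c^2}{(1-x)^2m^2}=\frac{\alpha m}{2\pi}\Big(3\ln\frac{k_c}{m}+\frac52\Big).
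\end{equation}
The shift of the linearly divergent loop momentum adds the surface term $(\alpha/2\pi)\int_0^1dx\,(1-x)\,\bal_\perp\cdot\bm p=(\alpha/4\pi)\,\bal_\perp\cdot\bm p$. Both terms agree with Eq.~(\ref{CL}).

\subsection{Evaluation of the conventional counterterm}

We repeat part A for $H=H_0$ and $\lambda=0$, with a Schwartz function $\phi$. For $\psi$ we take a free wave $\psi_{\bq}=v\,e^{i\bq\cdot\bx}$ with a unit spinor $v$. Its energy is $E=\pm\varepsilon$, where $\varepsilon=\sqrt{q^2+m^2}$, and we choose $k_0=2\varepsilon$.

The decomposition (\ref{dec}) and the evaluation of $X_1$ and $X_2$ are unchanged. The error from Eq.~(\ref{lemma}) is now $O(\varepsilon^3/L^2)$. Since $\psi_{\bq}$ is not normalizable, the other two estimates must be modified. Both $R$ and $G$ are now matrices evaluated at the momentum $\bq-\bk$. We use the Schwarz inequality on the sphere at fixed $\bx$, apply $Q_L$ only to the factor that depends on $\bk'$, and then integrate over $\bx$.

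For $k<k_0$, convexity of the free energy gives
\begin{equation}
\sqrt{(\bq-\bk)^2+m^2}+k-\varepsilon\ge k\Big(1-\frac q\varepsilon\Big)\ge\frac{m^2k}{2\varepsilon^2}.
\end{equation}
Thus $\|R\|\le2\varepsilon^2/(m^2k)$ for either sign of $E$. Since $\|Q_Le^{-i\bk'\cdot\bx}\|\le kr/L$, the truncation error of the low-momentum part is $O(\varepsilon^4/L)$.

For $k\ge k_0$ we have $|\bq-\bk|\ge k/2$, so that $\|G\|\le2/K$. Each of $\tilde\phi_b$ and $\tilde\psi_c$ brings at most one factor $\varepsilon$. The truncation error of $X_3$ is therefore bounded by
\begin{equation}
C\varepsilon^2\int_{k_0}^\infty k^2dk\int\frac{d\omega}{K^5}\min\Big(1,\frac kL\Big)=O\Big(\frac{\varepsilon^2\ln L}{L}\Big).
\end{equation}
The limit $\Lambda\to\infty$ is taken at fixed $\bq$, as before. Hence Eq.~(\ref{res1}) holds for a free wave, with an error $O(\varepsilon^4\ln L/L)$ whose constant does not depend on $\bq$.

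On the mass shell $\Sigma_R\psi_{\bq}=0$ and $\{H_0-E,\xi\}\psi_{\bq}=[H_0,\xi]\psi_{\bq}$. The commutator $[H_0,\xi]=i\alpha_r/r$ does not depend on $\bq$. We now integrate over $\bq$ with the expansion coefficients of a Schwartz function $\psi$, which decrease faster than any power of $\varepsilon$. This gives $M_L^{(0)}$, and its adjoint gives $M_L^{(1)}$. Up to $O(\ln L/L)$ in matrix elements,
\begin{equation}
M_L^{(\eta)}=\frac{\alpha}{2\pi}\Big[\beta m\Big(3\xi+\frac52\Big)+\frac12T_0+\frac{1-2\eta}{2}[H_0,\xi]\Big].
\label{M}
\end{equation}
Subtracting Eq.~(\ref{M}) from Eq.~(\ref{CL}) and using $[H_0,\xi]=[H-E,\xi]$ proves Eq.~(\ref{res2}).

The origin of the magnetic term is now clear. The truncated SE is covariant under gauge transformations of the external field, so it contains $T$, which is built from $\bm p+\bA$. The free counterterm removes only $T_0$, which is built from $\bm p$.

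\subsection{Comment on the claim of uniform convergence}

The analytic argument of Ref.~\cite{goi} concerns the series
\begin{equation}
{\cal E}^a(\Lambda)=\frac{2\alpha}{\pi}\lim_{L\to\infty}\int_0^\infty dk\,h(k)\,\langle a|s(kr)(\delta V-\delta E)|a\rangle,\qquad
h(k)=\frac{k^2}{k_\Lambda(k+k_\Lambda)^2},
\label{series}
\end{equation}
which was derived in Ref.~\cite{pss98}. Since $s\to1$ pointwise, the series would vanish if the limit could be taken under the integral.

The series can be summed directly. Write $h(k)=\theta(k-\Lambda)/(4k)+h_1(k)$, where $h_1$ is integrable. Since $0\le s\le1$, dominated convergence shows that $h_1$ gives a constant independent of $r$. Such a constant drops out of the matrix element. By Eq.~(\ref{lemma}), the first part gives $-\frac14\ln r$ plus another such constant. Therefore, for every $\Lambda>0$,
\begin{equation}
{\cal E}^a(\Lambda)=-\frac{\alpha}{2\pi}\langle a|(\delta V-\delta E)\ln r|a\rangle .
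\end{equation}
This is Eq.~(\ref{pss}). It is in general not zero, as Eq.~(\ref{coul}) below shows, so the limit and the integral do not commute.

The majorant constructed in Ref.~\cite{goi} contains an integral $\int_0^1dt\,t^{2+\nu}(1-t)^{-1-\nu}$ with $\nu>0$. This integral diverges. It was replaced there by its analytic continuation, which is not an upper bound.

\section{Spurious terms in non-diagonal matrix elements}

In this section $\bA=0$. Let $|a\rangle$ be a bound state, and let $\phi$ be any Schwartz function satisfying (c). Equation (\ref{res2}) gives
\begin{equation}
\langle\phi|\Sigma^{\rm PWR}(E_a)|a\rangle=\langle\phi|\Sigma_R(E_a)|a\rangle-\eta\,\frac{\alpha}{2\pi}\langle\phi|(H-E_a)\ln r|a\rangle .
\label{nondiag}
\end{equation}
Thus the PWR is exact for non-diagonal matrix elements if the energy in the counterterm is taken from the leg that is on shell ($\eta=0$). The symmetric choice $\eta=1/2$ leaves a finite spurious term.

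Consider first the wave-function correction
\begin{equation}
\Delta E^{\rm WF}=\langle\delta a|\Sigma(E_a)|a\rangle+\langle a|\Sigma(E_a)|\delta a\rangle,\qquad
(H-E_a)|\delta a\rangle=-(\delta V-\delta E)|a\rangle .
\end{equation}
If the same counterterm is used in both matrix elements, Eq.~(\ref{res2}) gives, for any $\eta$,
\begin{equation}
\Delta E^{\rm WF}_{\rm PWR}-\Delta E^{\rm WF}_{\rm cov}=\frac{\alpha}{2\pi}\langle a|(\delta V-\delta E)\ln r|a\rangle=-{\cal E}^a .
\label{wf}
\end{equation}
The result of Ref.~\cite{pss98} is thus recovered as a special case. The term is absent if one takes $\eta=0$ in the first matrix element and $\eta=1$ in the second.

For a comparison with published data we evaluate the right-hand side of Eq.~(\ref{wf}) in the limit of a point nucleus, for the $1s$ state and $\delta V=-\alpha/r$. The radial density is proportional to $r^{2\gamma}e^{-2Z\alpha mr}$, with $\gamma=\sqrt{1-(Z\alpha)^2}$. Hence $\langle1/r\rangle=Z\alpha m/\gamma$ and $\langle r^{-1}\ln r\rangle-\langle r^{-1}\rangle\langle\ln r\rangle=-Z\alpha m/(2\gamma^2)$. In atomic units this gives
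\begin{equation}
\Delta E^{\rm WF}_{\rm PWR}-\Delta E^{\rm WF}_{\rm cov}=\frac{\alpha Z}{4\pi\gamma^2}.
\label{coul}
\end{equation}
Table \ref{tab} shows that this expression reproduces the differences obtained by Yerokhin \cite{Yer} to within $3\times10^{-5}$~a.u.

Consider next the loop-after-loop correction to the ground state,
\begin{equation}
\Delta E^{\rm lal}=\langle\chi|\frac{1-P_a}{E_a-H}|\chi\rangle,\qquad |\chi\rangle=\Sigma_R(E_a)|a\rangle .
\end{equation}
Here $P_a$ projects on the level $E_a$, and $\chi$ is assumed to be square integrable. We take $L\to\infty$ in each loop before summing over the intermediate states. By Eq.~(\ref{nondiag}), the PWR replaces $|\chi\rangle$ by $|\chi\rangle-\eta(\alpha/2\pi)(H-E_a)\ln r\,|a\rangle$.

The term quadratic in $\eta$ is proportional to $\langle a|\ln r\,(H-E_a)\ln r|a\rangle=-i\langle a|\alpha_r\,r^{-1}\ln r|a\rangle$. The left-hand side is real and the right-hand side is imaginary, so this term vanishes. The cross terms give
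\begin{equation}
\Delta E^{\rm lal}_{\rm PWR}-\Delta E^{\rm lal}_{\rm cov}=\eta\,\frac{\alpha}{\pi}\,{\rm Re}\,\langle\chi|(1-P_a)\ln r|a\rangle .
\end{equation}
This is the explicit form of the spurious contribution anticipated in Ref.~\cite{Yer}. It vanishes for $\eta=0$. We do not claim that it accounts for the discrepancy between the particular calculations of Ref.~\cite{lal99} and Refs.~\cite{MS,Yer}.

All of these terms are avoided by using Eq.~(\ref{res1}), which requires only ordinary expectation values. For a central field and radial functions $(P,Q)$ one has $\langle T\rangle=2\kappa\int dr\,PQ/r$. For the $1s$ state of a point nucleus with $Z\alpha<\sqrt3/2$, the relations $P^2-Q^2=\gamma(P^2+Q^2)$ and $2\kappa PQ=Z\alpha(P^2+Q^2)$ hold at every $r$. The subtraction term is then
\begin{equation}
\langle1s|C_L|1s\rangle=\frac{\alpha m}{2\pi}\Big\{\gamma\Big[3\ln\big(2Z\alpha(L+1)\big)-3\frac{\Gamma'(2\gamma+1)}{\Gamma(2\gamma+1)}+\frac52\Big]+\frac{(Z\alpha)^2}{2\gamma}\Big\}.
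\end{equation}

\section{Corrections to the $g$-factor and to the hyperfine splitting}

Let $\bA=f(r)\,\bm b\times\bx$ with a smooth function $f$ and a constant vector $\bm b$. This includes a uniform field in the symmetric gauge and the dipole field of an extended nucleus. Such a potential is purely tangential, $\bA_\perp=\bA$. For a nondegenerate level, Eq.~(\ref{res3}) and the Hellmann-Feynman theorem give
\begin{equation}
\Delta E_a^{\rm PWR}-\Delta E_a^{\rm cov}=\frac{\alpha}{4\pi}\,b\,\frac{\partial E_a}{\partial b}.
\label{mag}
\end{equation}
This relation holds at finite field strength. Its term linear in $b$ gives
\begin{equation}
\delta g^{\rm PWR}-\delta g^{\rm cov}=\frac{\alpha}{4\pi}\,g_{\rm D},\qquad
\delta E_{\rm hfs}^{\rm PWR}-\delta E_{\rm hfs}^{\rm cov}=\frac{\alpha}{4\pi}\,E_{\rm hfs}^{\rm D},
\label{g}
\end{equation}
where $g_{\rm D}$ and $E_{\rm hfs}^{\rm D}$ are the Dirac values for the given nucleus. The relative size of the spurious term is the same for every state and every $Z$.

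For the $1s$ state and a small nucleus, $g_{\rm D}\simeq\frac23(1+2\gamma)$. The spurious term is then $1.161\times10^{-3}$ for $Z=1$ and $0.97\times10^{-3}$ for $Z=90$. In the limit of weak binding it equals $\alpha/2\pi$, one half of the Schwinger value $g-2=\alpha/\pi$.

For $Z=1$, Ref.~\cite{goi} reports the PWR value $\delta g=(2.31\pm0.01)\times10^{-3}$, to be compared with the covariant value $2.323\times10^{-3}$. According to Eq.~(\ref{g}), the converged PWR gives $3.484\times10^{-3}$. The reported number therefore cannot be the limit of the scheme defined in Sec.~II. It was obtained with a finite basis, whereas that scheme requires the complete spectrum for each multipole. We have not determined whether this explains the difference.

Existing PWR calculations that have converged can be corrected by subtracting the last term of Eq.~(\ref{res3}). Alternatively, Eq.~(\ref{res1}) gives the covariant result directly, in any gauge of the external field.

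\section{Conclusions}

We have obtained the finite operator by which the PWR differs from the covariant renormalization of the one-loop SE in a static external field. It has two parts. The first contains a factor $H-E$. It does not affect level shifts, and it can be removed from matrix elements with one on-shell leg by the choice of energy in the counterterm. The second is $(\alpha/4\pi)\,\bal\cdot\bA_\perp$. It is independent of that choice and vanishes as an operator only if the vector potential is radial. Replacing the plane-wave counterterm by the local operator (\ref{CL}) removes both parts.

The results refer to the Feynman gauge and to a truncation in the photon multipole order. A truncation in the electron angular momentum or in the electron energy is a different regularization, and the constants found here should not be carried over to it. The local formula has been proven for point nuclei with $Z\alpha<\sqrt3/2$, but the evaluation of the conventional counterterm only for smooth wave functions. Two-loop diagrams with nested or overlapping divergences are not covered.

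\appendix

\section{Integrals of sums of Bessel functions}

We prove Eq.~(\ref{lemma}) for $L\ge2$. The sums (\ref{sums}) have nonnegative terms. For $L=\infty$ they equal $1$, $1/3$ and $1/3$, and these are also their values at $t=0$ for finite $L$. Let $f$ be any of the three sums, and let $t_0=k_0r$. Then
\begin{equation}
\int_{t_0}^\infty f\,\frac{dt}{t}=c[f]-f(0)\ln t_0+\int_0^{t_0}\big(f(0)-f\big)\frac{dt}{t},\qquad
c[f]=\lim_{\epsilon\to0}\Big\{\int_\epsilon^\infty f\,\frac{dt}{t}+f(0)\ln\epsilon\Big\}.
\label{A1}
\end{equation}
The recurrence relations of the spherical Bessel functions give
\begin{equation}
(2\ell+1)\Big(j_\ell'^{\,2}+\frac{\ell(\ell+1)}{t^2}j_\ell^2\Big)=\ell\,j_{\ell-1}^2+(\ell+1)\,j_{\ell+1}^2 .
\label{A2}
\end{equation}
Summing over $\ell>L$ shows that, for all three functions,
\begin{equation}
0\le f(0)-f(t)\le\sum_{\ell\ge L}(2\ell+1)j_\ell^2(t)\le\frac{t^2}{L^2}.
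\end{equation}
The last step is Eq.~(\ref{ang}) for a plane wave, with $L-1$ in place of $L$. Hence the last integral in the first of Eqs.~(\ref{A1}) is at most $t_0^2/(2L^2)$.

To find the constants $c[f]$ we use the Weber-Schafheitlin integral (Sec.~13.41 of Ref.~\cite{wat}),
\begin{equation}
\int_0^\infty\frac{j_\ell^2(t)}{t^\nu}\,dt=\frac{\pi\,\Gamma(\nu+1)\,\Gamma\big(\ell+\frac{1-\nu}{2}\big)}{2^{\nu+2}\,\Gamma^2\big(1+\frac\nu2\big)\,\Gamma\big(\ell+\frac{3+\nu}{2}\big)},\qquad -1<\nu<2\ell+1 .
\end{equation}
For $\nu=1$ and $\ell\ge1$ it equals $1/[2\ell(\ell+1)]$. For $\nu=3$ and $\ell\ge2$ it equals $1/[3(\ell-1)\ell(\ell+1)(\ell+2)]$. In the two remaining cases, $c$ is the constant term of the Laurent expansion at $\nu=2\ell+1$:
\begin{equation}
c[j_0^2]=\frac32-\gamma_E-\ln2,\qquad c\Big[\frac{9j_1^2}{t^2}\Big]=\frac74-\gamma_E-\ln2 ,
\end{equation}
where $\gamma_E$ is Euler's constant. Using $\sum_{j=1}^n1/j=\ln(n+\frac12)+\gamma_E+O(n^{-2})$, we find
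\begin{align}
c[s]&=\frac32-\gamma_E-\ln2+\frac12\sum_{\ell=1}^L\Big(\frac1\ell+\frac1{\ell+1}\Big)=\ln\frac{L+1}{2}+1+O(L^{-2}),\\
3c[s_\perp]&=\frac74-\gamma_E-\ln2+\frac12\sum_{\ell=2}^L\Big(\frac1{\ell-1}+\frac1{\ell+2}\Big)=\ln\frac{L+1}{2}+\frac56+O(L^{-2}).
\end{align}
Finally, summing Eq.~(\ref{A2}) over $\ell\le L$ gives $s_\parallel+2s_\perp=s+(L+1)(j_{L+1}^2-j_L^2)$. The last term contributes $-1/[L(L+2)]$ to $c$. Therefore
\begin{equation}
3c[s_\parallel]=\ln\frac{L+1}{2}+\frac43+O(L^{-2}),
\end{equation}
which completes the proof of Eq.~(\ref{lemma}).

\section{The explicit term in the Pauli-Villars regularization}

On the contour $w=i\omega$ we have $D_\Lambda=\Lambda^2/[K^2(K^2+\Lambda^2)]$. After the angular average, the contribution of $X_2$ to Eq.~(\ref{high}) contains the matrix
\begin{equation}
I=-\frac{2\alpha}{\pi}\int_{k_0}^\infty k^2dk\int\frac{d\omega}{2\pi}\,\frac{\Lambda^2}{K^6(K^2+\Lambda^2)}\Big(\frac{k^2}{3}\alpha_iF\alpha_i-\omega^2F\Big).
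\end{equation}
We put $k=K\sin\vartheta$ and $\omega=K\cos\vartheta$, and integrate over $K\ge k_0/\sin\vartheta$. This gives
\begin{equation}
I=-\frac{\alpha}{2\pi^2}\int_0^\pi d\vartheta\,\sin^2\vartheta\,\Big(\frac{\sin^2\vartheta}{3}\alpha_iF\alpha_i-\cos^2\vartheta\,F\Big)\ln\Big(1+\frac{\Lambda^2\sin^2\vartheta}{k_0^2}\Big).
\end{equation}
For $\Lambda\to\infty$ the logarithm can be replaced by $2{\cal L}_\Lambda+2\ln(2\sin\vartheta)$, with an error $o(1)$ in $I$. The Fourier series $\ln(2\sin\vartheta)=-\sum_{n\ge1}\cos(2n\vartheta)/n$ gives
\begin{align}
\int_0^\pi d\vartheta\,\sin^4\vartheta\,\big({\cal L}_\Lambda+\ln(2\sin\vartheta)\big)&=\frac{3\pi}{8}\Big({\cal L}_\Lambda+\frac7{12}\Big),\nonumber\\
\int_0^\pi d\vartheta\,\sin^2\vartheta\cos^2\vartheta\,\big({\cal L}_\Lambda+\ln(2\sin\vartheta)\big)&=\frac{\pi}{8}\Big({\cal L}_\Lambda+\frac14\Big).
\end{align}
These two integrals yield Eq.~(\ref{SPV}).

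\begin{table}[h]
\caption{Wave-function correction to the $1s$ self energy for $\delta V=-\alpha/r$ and a point nucleus, in atomic units. The PWR and covariant values are taken from Table II of Ref.~\cite{Yer}. The last column is the closed expression (\ref{coul}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$Z$ & PWR & covariant & difference & $\alpha Z/(4\pi\gamma^2)$\\ \hline
20 & 0.02003 & 0.00813 & 0.01190 & 0.01187\\
30 & 0.03969 & 0.02137 & 0.01832 & 0.01830\\
50 & 0.10722 & 0.07372 & 0.03350 & 0.03349\\
70 & 0.23749 & 0.18248 & 0.05501 & 0.05500\\
92 & 0.55983 & 0.46257 & 0.09726 & 0.09726
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{pls93} H. Persson, I. Lindgren, and S. Salomonson, Phys. Scr. {\bf T46}, 125 (1993).
\bibitem{qag93} H. M. Quiney and I. P. Grant, Phys. Scr. {\bf T46}, 132 (1993); J. Phys. B {\bf 27}, L299 (1994).
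\bibitem{mama} \'A. Marg\'ocsy and E. M\'atyus, arXiv:2312.13887.
\bibitem{pss98} H. Persson, S. Salomonson, and P. Sunnergren, Adv. Quantum Chem. {\bf 30}, 379 (1998).
\bibitem{Yer} V. A. Yerokhin, arXiv:hep-ph/0001327.
\bibitem{goi} I. Goidenko, G. Plunien, S. Zschocke, L. Labzowsky, and G. Soff, arXiv:hep-ph/0006220.
\bibitem{yas97} V. A. Yerokhin, A. N. Artemyev, and V. M. Shabaev, Phys. Lett. A {\bf 234}, 361 (1997).
\bibitem{ys99} V. A. Yerokhin and V. M. Shabaev, Phys. Rev. A {\bf 60}, 800 (1999).
\bibitem{fss25} D. Ferenc, M. Salman, and T. Saue, arXiv:2501.10027.
\bibitem{nsk26} H. D. Nogueira, M. Salman, and J.-Ph. Karr, arXiv:2607.16026.
\bibitem{sny91} N. J. Snyderman, Ann. Phys. (N.Y.) {\bf 211}, 43 (1991).
\bibitem{mohr74} P. J. Mohr, Ann. Phys. (N.Y.) {\bf 88}, 26 (1974).
\bibitem{im92} P. Indelicato and P. J. Mohr, Phys. Rev. A {\bf 46}, 172 (1992).
\bibitem{ch84} P. Candelas and K. W. Howard, Phys. Rev. D {\bf 29}, 1618 (1984).
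\bibitem{bo00} L. Barack and A. Ori, Phys. Rev. D {\bf 61}, 061502 (2000).
\bibitem{fey49} R. P. Feynman, Phys. Rev. {\bf 76}, 769 (1949).
\bibitem{lal99} I. Goidenko, L. Labzowsky, A. Nefiodov, G. Plunien, and G. Soff, Phys. Rev. Lett. {\bf 83}, 2312 (1999).
\bibitem{MS} S. Mallampalli and J. Sapirstein, Phys. Rev. Lett. {\bf 80}, 5297 (1998).
\bibitem{wat} G. N. Watson, {\em A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, Cambridge, 1944).
\end{thebibliography}

\end{document}
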